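\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Emp}[Thm]{}
\newtheorem{Not}[Thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\dt}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\Gm}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[When a correspondence meets a graph of Frobenius]{The optimal threshold for a correspondence to meet a graph of Frobenius}
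\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a correspondence of degree $E$ with dominant projections, on a variety of degree $\dt$, meets the graph of the $q$-Frobenius outside any given hypersurface section of degree $m$ once $q\geq(\dt-1)^3E+(2m+4)E^2$. For $m\geq 1$ this is optimal up to a factor depending only on the characteristic. We also extend the non-emptiness theorem of Hrushovski and Varshavsky to partial Frobenii with independent exponents, and to iterates of rational maps with zero differential and large topological degree.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

In this note we determine how large a power of Frobenius has to be for its graph to meet a given correspondence. We also show that Frobenius can be replaced by much more general maps.

Let $k$ be an algebraically closed field of characteristic $p$, and let $q>1$ be a power of $p$. Schemes are of finite type over $k$, varieties are integral and separated, and points are closed. We write $\phi_q:X\to X^{(q)}$ for the relative Frobenius and $\Gm_q\subset X\times X^{(q)}$ for its graph. If $X$ is defined over $\FF_q$, then $X^{(q)}=X$.

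We call $c^0=(c^0_1,c^0_2):C^0\to X^0\times X^0$ a {\em dominant correspondence} if $C^0$ and $X^0$ are irreducible and both $c^0_i$ are dominant. Varshavsky \cite[Thm 0.1]{Va} gave a geometric proof of the following result of Hrushovski \cite{Hr}: if $X^0$ is defined over $\FF_q$, then $(c^0)^{-1}(\Gm_{q^n})\neq\emptyset$ for all large $n$. Hrushovski, and later Shuddhodan and Varshavsky \cite{SV}, proved that the threshold depends only on the degrees of the data and the dimension of the ambient space (see also \cite{Sh,RK}). To our knowledge, no explicit bound has been published in this generality. Our main result gives one, of the correct order of magnitude.

\begin{Thm}\label{T:main}
Let $X\subset\PP^N$ be a closed subvariety of degree $\dt$. Let $C\subset X\times X^{(q)}$ be a closed subvariety of degree $E$ in the Segre embedding, whose projections $c_1,c_2$ are dominant. Let $h$ be a form of bidegree $(m,m)$, $m\geq0$, which is not identically zero on $C$, and set $C^0:=C\sm Z(h)$.

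(a) The intersection $C^0\cap\Gm_q$ is non-empty if
\[
q\geq(\dt-1)^3E+(2m+4)E^2.
\]

(b) If $c_1$ and $c_2$ are separable, then $q\geq((\dt+2)^3+2m)E$ suffices.

(c) The bound in (a) is optimal up to a constant. Namely, for all integers $\dt,m\geq1$ and $E\geq\max(\dt,2p)$ there exist $q,X,C,h$ as above, with $X$ defined over $\FF_q$, $\deg X\leq\dt$ and $\deg C\leq E$, such that
\[
q\geq(2p)^{-10}(\dt^3E+mE^2)\quad\text{and}\quad C^0\cap\Gm_q=\emptyset.
\]
\end{Thm}

The bounds in (a) and (b) do not involve $N$, $\dim X$, $\dim C$ or $p$. Part (a) contains \cite[Thm 0.1]{Va}: one may assume that $X^0$ is affine, and then the image of $c^0$ contains a dense subset of the form $C\sm Z(h)$. For the diagonal, a threshold of order $\dt^4$ is due to Cafure and Matera \cite{CM} (see also \cite{Sl}).

We deduce (a) from the following form of the twisted Lang--Weil estimate of \cite{Hr,SV}. It needs no quasi-finiteness assumption.

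\begin{Thm}\label{T:count}
In the situation of Theorem \ref{T:main}, assume that $\dim C=\dim X=d\geq1$. Let $a$ be the degree of $c_1$, let $\iota$ be the inseparable degree of $c_2$, and assume that $q>\iota$. Then the number $\cN$ of isolated points of $C^0\cap\Gm_q$ satisfies
\[
|\iota\cN-aq^d|\leq\tfrac12(\dt-1)E\,q^{d-1/2}+(2E+\iota m)E\,q^{d-1}.
\]
\end{Thm}

The next two theorems strengthen \cite[Thm 0.1]{Va} in another direction. They are not special cases of a bound in terms of degrees, because absorbing the new map into the correspondence may make its degree too large compared with the remaining power of Frobenius.

\begin{Thm}\label{T:partial}
Let $X^0=X^0_1\times\dots\times X^0_r$, where each $X_i^0$ is defined over $\FF_q$, and let $c^0:C^0\to X^0\times X^0$ be a dominant correspondence. Then there exists $n_0$ such that the preimage under $c^0$ of the graph of $\phi_q^{n_1}\times\dots\times\phi_q^{n_r}$ is non-empty for all $n_1,\dots,n_r\geq n_0$.
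\end{Thm}

\begin{Cor}
Let $X^0$ be irreducible and defined over $\FF_q$, and let $Z\subset(X^0)^{r+1}$ be a locally closed subvariety which dominates both the product of the first $r$ factors and the product of the last $r$ factors. Then $Z$ contains a point $(x,\phi_q^{m_1}(x),\dots,\phi_q^{m_r}(x))$ whenever $m_1$ and all the gaps $m_{i+1}-m_i$ exceed a constant depending only on $Z$.
\end{Cor}

\begin{proof}
Apply Theorem \ref{T:partial} to the two projections $Z\to(X^0)^r$, with $n_i:=m_i-m_{i-1}$ and $m_0:=0$.
\end{proof}

Now let $X\subset\PP^N$ be a projective variety of dimension $d\geq1$, let $V\subset X$ be open, and let $\psi:V\to X$ be a dominant morphism. Let $V_n$ be the open set of all $x$ such that $x,\psi(x),\dots,\psi^{n-1}(x)\in V$. Let $\deg_{d-1}(\psi^n)$ be the degree of $H_1H_2^{d-1}$ on the closure of the graph of $\psi^n$, where $H_1,H_2$ are the hyperplane classes of the two factors. One says that $\psi$ has {\em large topological degree} if $\limsup_n\deg_{d-1}(\psi^n)^{1/n}<\deg\psi$. For $\psi=\phi_q$ this reads $q^{d-1}<q^d$.

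\begin{Thm}\label{T:iter}
Assume that $d\psi=0$ and that $\psi$ has large topological degree. Let $c^0:C^0\to X\times X$ be a dominant correspondence. Then for all large $n$ there exists $z\in C^0$ such that $c^0_1(z)\in V_n$ and $c^0_2(z)=\psi^n(c^0_1(z))$.
\end{Thm}

Neither assumption on $\psi$ can be omitted (see \ref{E:hyp}). When $C^0$ is open in the diagonal, the theorem concerns periodic points. For these, compare the results of Dinh, Nguy\^en and Truong \cite{DNT} over $\mathbb C$ and of Xie \cite{Xi}.

All the positive statements come from one inequality (Theorem \ref{T:tech}) for the number of points at which two maps $f,g:C\to X$ agree. To prove it, we project $X$ onto a hypersurface and fix a general line $\La$. The points $z$ for which the line through $f(z)$ and $g(z)$ meets $\La$ form a curve, whose closure passes through all isolated coincidence points. Over this curve, $f$ and $g$ are two sections of a family of plane curves, and the Hodge index theorem estimates their intersection number.

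It remains to bound the contribution of the boundary and of the degenerate coincidence points. Here we use that $df=0$. The Jacobian of the equation $f=g$ is then independent of $f$, and its square vanishes on the coincidence scheme near every degenerate point. This replaces the locally invariant boundaries, the alterations and the blow-up of Pink used in \cite{Va,SV}. No \'etale cohomology is needed.

Section 1 treats the Jacobian, and Section 2 proves the basic inequality. In Section 3 we specialize it to Frobenius and obtain Theorem \ref{T:count}. Section 4 contains the examples, and Section 5 completes the proofs.

Several ingredients are classical. Slicing by curves goes back to Lang and Weil \cite{LW}, and the use of the Hodge index theorem to Mattuck, Tate and Grothendieck \cite{Gr}. Lemma \ref{L:hodge} is a geometric variant of Mumford's gap inequality \cite{Mu}. Lemma \ref{L:socle} is due to Scheja and Storch \cite{SS} for finite complete intersections; see \cite{Hi} for non-isolated zeros in characteristic zero. The removal of the inseparability of $c_2$ by a Frobenius twist is as in \cite{Sh}.

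\section{Coincidence schemes}

\begin{Not}
(a) For morphisms of varieties $f,g:C\to X$, we denote by $W=W(f,g)\subset C$ the schematic preimage of the diagonal under $(f,g)$. We write $df=0$ if $f^*\Omega_X\to\Omega_C$ is zero. Line bundles are written additively.

(b) We set $\fd(g):=\Fitt_0(\Omega_g)\subset\cO_C$, where $\Omega_g$ is the sheaf of relative differentials. This is the unit ideal wherever $g$ is \'etale. Recall that $\Fitt_0$ commutes with base change, can only grow on passing to a quotient, and satisfies $\Fitt_0(M')\Fitt_0(M'')\subset\Fitt_0(M)$ for an exact sequence $M'\to M\to M''\to0$.
\end{Not}

\begin{Def}\label{D:control}
Let $s$ be a non-zero section of a line bundle on $C$. We say that $s$ {\em controls} $W$ if for every point $z\in W$ the following hold:

(i) if $s(z)\neq0$, then $\cO_{W,z}=k$;

(ii) if $s(z)=0$, then the germ of $s|_W$ at $z$ is zero.

\noindent In this case $W^s:=\{z\in W:s(z)\neq0\}$ consists of isolated points of $W$. An integer is called {\em admissible} if it lies between $\#W^s$ and the number of all isolated points of $W$.
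\end{Def}

\begin{Emp}\label{E:mult}
{\bf Remark.} If $s$ controls $W$, then so does its product with any non-zero section of a line bundle. Moreover, $W\neq C$ if $\dim C\geq1$.
\end{Emp}

\begin{Lem}\label{L:socle}
Let $G_1,\dots,G_n\in k[t_1,\dots,t_n]$ vanish on a subscheme $W\subset\mathbb A^n$, and set $J:=\det(\p G_i/\p t_j)$. Then $J$ annihilates the maximal ideal of $\cO_{W,z}$ for every point $z\in W$.
\end{Lem}

\begin{proof}
By Krull's theorem, it suffices to prove this in every Artinian quotient $(R,\fm)$ of $\cO_{W,z}$. Write $G_i(t)-G_i(t')=\sum_jb_{ij}(t,t')(t_j-t'_j)$, and let $\Delta=\sum_l\alpha_l\otimes\beta_l$ be the image of $\det(b_{ij})$ in $R\otimes_kR$. Then $\sum_l\alpha_l\beta_l=J$. By Cramer's rule, $\Delta\cdot(r\otimes1)=\Delta\cdot(1\otimes r)$ for $r=t_j$, hence for all $r\in R$.

Fix $u\in\fm$ and a linear form $\lambda:R\to k$, and consider the $k$-linear map
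\[
R\to R,\qquad r\mapsto(\Id\otimes\lambda)(\Delta\cdot(1\otimes ur))=\textstyle\sum_l\lambda(\beta_lur)\alpha_l.
\]
Its trace is $\lambda(uJ)$. It is also the multiplication by the nilpotent element $u\cdot(\Id\otimes\lambda)(\Delta)$. Thus $\lambda(uJ)=0$ for all $\lambda$, so $uJ=0$.
\end{proof}

\begin{Cor}\label{C:control}
Assume that $df=0$. Let $\sigma$ be a non-zero section of a line bundle on $C$ which locally belongs to $\fd(g)$. Then $\sigma^2$ controls $W(f,g)$.
\end{Cor}

\begin{proof}
Since $g|_W=f|_W$, the map $g^*\Omega_X\to\Omega_W$ is zero. Hence $\Omega_W$ is a quotient of $\Omega_g|_W$, and $\sigma|_W$ locally belongs to $\Fitt_0(\Omega_W)$. This ideal is generated by Jacobians as in Lemma \ref{L:socle}, so $\sigma$ annihilates the maximal ideal $\fm$ of $\cO_{W,z}$. If $\sigma(z)\neq0$, we get $\fm=0$. Otherwise $\sigma\in\fm$, so $\sigma^2=0$.
\end{proof}

\section{Main technical result}

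\begin{Emp}\label{E:setup}
{\bf Set up.} Let $X\subset\PP^N$ be a projective variety of dimension $d\geq1$ and degree $\dt$. Let $C$ be a projective variety of dimension $d$, and let $f,g:C\to X$ be surjective morphisms. Set $A:=f^*\cO(1)$ and $B:=g^*\cO(1)$, so that $A^d=\dt\deg f$. For a line bundle $D$ on $C$, set
\[
\|D\|:=\sum_{j=0}^{d-1}D\cdot A^{d-1-j}\cdot B^j.
\]
Assume that $W=W(f,g)$ is controlled by a section $s$ of a nef line bundle $L$, and let $\cN$ be an admissible integer.
\end{Emp}

\begin{Thm}\label{T:tech}
In the situation of \ref{E:setup}, we have
\[
|\cN-\deg f|\leq\frac{(\dt-1)^2}{\dt}\sqrt{\|A\|\,\|B\|}+\|L+\dt B\|.
\]
\end{Thm}

We first prove a lemma on families of plane curves.

\begin{Lem}\label{L:hodge}
Let $T$ be a smooth connected projective curve, and let $\mathcal V$ be a vector bundle on $T$ of rank three and degree $-v\leq 0$. Let $\PP(\mathcal V)$ be the bundle of lines in $\mathcal V$, and let $\xi$ be the dual of the tautological subbundle. Let $S\subset\PP(\mathcal V)$ be an integral divisor of class $\dt\xi$. Let $\sigma_1\neq\sigma_2$ be sections of $S\to T$, neither contained in the singular locus of $S$, such that $a_i:=\deg\sigma_i^*\xi\geq v$.

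Then the lifts $\wt\sigma_i$ of $\sigma_i$ to the minimal resolution $\wt S$ of the normalization of $S$ satisfy
\[
|\dt\,(\wt\sigma_1\cdot\wt\sigma_2)-(a_1+a_2-v)|\leq(\dt-1)^2\sqrt{a_1a_2}.
\]
\end{Lem}

\begin{proof}
Let $F$ be the numerical class of a fibre. On $\PP(\mathcal V)$ we have $\xi^3=v$, so on $\wt S$ we have $\xi^2=\dt v$ and $\xi\cdot F=\dt$. By adjunction, $\omega_{S/T}\equiv(\dt-3)\xi+vF$.

The pullback of $\omega_S$ to $\wt S$ is $K_{\wt S}+\Delta$, where $\Delta$ lies over the singular locus of $S$. We claim that $\Delta$ is effective. Its image in the normalization is the conductor, so its negative part $\Delta^-$ is exceptional. By minimality, $\Delta\cdot\Delta^-=-K_{\wt S}\cdot\Delta^-\leq0$. Thus $(\Delta^-)^2\geq0$, which forces $\Delta^-=0$. As $\wt\sigma_i$ is not a component of $\Delta$, we get
\[
-\wt\sigma_i^2=K_{\wt S/T}\cdot\wt\sigma_i\leq(\dt-3)a_i+v.
\]
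Set $D_i:=\dt\wt\sigma_i-\xi$. Then $D_i\cdot F=0$, and
\begin{gather*}
-D_i^2=-\dt^2\wt\sigma_i^2+2\dt a_i-\dt v\leq\dt(\dt-1)((\dt-2)a_i+v)\leq\dt(\dt-1)^2a_i,\\
D_1\cdot D_2=\dt\big(\dt\,(\wt\sigma_1\cdot\wt\sigma_2)-(a_1+a_2-v)\big).
\end{gather*}
By the Hodge index theorem, the intersection form is negative semidefinite on $F^\perp$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tech}]
For $z\in C\sm W$, let $\ell_z$ be the line through $f(z)$ and $g(z)$. If a smooth connected curve $T$ maps to $C$, but not into $W$, we write $\ord_tW$ for the multiplicity at $t\in T$ of the preimage of $W$.

{\bf Step 1. Passage to a hypersurface.}
We may assume that $N\geq d+1$. The closure $\Sigma$ of the union of the lines $\ell_z$ contains $X$ and has dimension at most $d+1$. Therefore a general linear projection $\pi:\PP^N\dashrightarrow\PP^{d+1}$ is defined on $\Sigma$, and maps $X$ finitely and birationally onto a hypersurface $Y=Z(P)$ of degree $\dt$. Set $W':=W(\pi f,\pi g)$.

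Since $\pi$ is injective on each $\ell_z$, the schemes $W$ and $W'$ have the same points. Moreover, $\ord_tW'=\ord_tW$ for all $T$ and $t$ as above. Indeed, lift $f$ and $g$ near $t$ to nowhere vanishing vectors, and write $f\wedge g=\tau^r\omega$, where $\tau$ is a uniformizer and $\omega(t)\neq0$. Then $r=\ord_tW$. The vector $\omega(t)$ represents a line contained in $\Sigma$, so its image under $\wedge^2\pi$ is non-zero. Hence $r=\ord_tW'$.

Let $P'$ be a non-zero partial derivative of $P$. The section $s':=s\cdot(\pi g)^*P'$ of $L':=L+(\dt-1)B$ controls $W$. Set $W_0:=W^{s'}$. Since $X\to Y$ is an isomorphism over the smooth locus of $Y$, the schemes $W$ and $W'$ agree near $W_0$.

From now on we write $f,g,W,\ell_z$ for $\pi f,\pi g,W',\pi(\ell_z)$. This changes neither $A$, $B$, nor $\deg f$. We have shown the following.
\begin{itemize}
\item[(W1)] If $z\in W_0$, then $\cO_{W,z}=k$, and $Y$ is smooth at $f(z)$.
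\item[(W2)] If $t$ does not map to $W_0$, then $\ord_tW\leq\ord_ts'$.
\end{itemize}

{\bf Step 2. Choice of a line.}
We speak of the {\em ruled case} if all the $\ell_z$ lie in $Y$. Let $I$ be the variety of triples $(z,x,\La)$, where $z\in C\sm W$, $x\in\ell_z$, and $\La\subset\PP^{d+1}$ is a line through $x$. It is irreducible of dimension $2d+1$. Let $I^0\subset I$ be the open subset given by the following conditions:
\begin{itemize}
\item $C$ is smooth at $z$, $s'(z)\neq0$, and $f(z),g(z)\notin\La$;
\item unless we are in the ruled case, the plane spanned by $\ell_z$ and $\La$ cuts $Y$ in an integral curve, smooth at $f(z)$ and $g(z)$.
\end{itemize}

We claim that $I^0\neq\emptyset$. Only the second condition needs an argument. For general $z$, the points $f(z),g(z)$ are smooth on $Y$, and $\ell_z\not\subset Y$. Let $Y_\eta$ be the section of $Y$ by the generic plane through $\ell_z$. This plane curve has a dense open subset which is the generic fibre of the projection $Y\sm\ell_z\to\PP^{d-1}$, so it is integral. It has smooth rational points $f(z)$ and $g(z)$, so it is geometrically integral. Thus a general line $\La$ in a general plane through $\ell_z$ gives a point of $I^0$.

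The lines in $\PP^{d+1}$ form a variety of dimension $2d$. A general line avoids any given subset of dimension at most $d-1$, and is not one of the $\ell_z$. So we can fix a line $\La\not\subset Y$ with the following properties.
\begin{itemize}
\item[(L1)] The fibre of $I$ over $\La$ has dimension at most one, and all but finitely many of its points lie in $I^0$.
\item[(L2)] The scheme $f^{-1}(\La)$ is finite, lies in the smooth locus of $C$, and is disjoint from $W$ and from $g^{-1}(\La)$.
\item[(L3)] For $z\in W_0$, the tangent hyperplane of $Y$ at $f(z)$ does not contain $\La$. If $\dt>1$, it contains no point of $\La\cap Y$.
\end{itemize}

{\bf Step 3. The auxiliary curve.}
Choose coordinates such that $\La=Z(x_0,\dots,x_{d-1})$, and set $f_j:=f^*x_j$ and $g_j:=g^*x_j$. Let $Z\subset C$ be the subscheme defined by the $2\times2$ minors of
\[
\begin{pmatrix}f_0&\dots&f_{d-1}\\ g_0&\dots&g_{d-1}\end{pmatrix}.
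\]
Its points are those of $W$ and those $z\notin W$ for which $\ell_z$ meets $\La$. By (L2), the matrix vanishes nowhere, so $Z$ is locally given by $d-1$ equations. Hence, by (L1), the irreducible components $Z_i$ of $Z$ which are not contained in $W$ are curves, whose general points come from $I^0$. In particular, $s'|_{Z_i}\neq0$.

Let $n_i$ be the multiplicity of $Z_i$ in $Z$, and let $T_i$ be the normalization of $Z_i$. Set $a_i:=A\cdot Z_i$ and $b_i:=B\cdot Z_i$. The two rows of the matrix define the same morphism $T_i\to\PP^{d-1}$. Let $v_i$ be the degree of the pullback of $\cO(1)$ under it. We claim the following.
\begin{itemize}
\item[(Z1)] For every nef $D$ we have $\sum_in_i\,D\cdot Z_i\leq\|D\|$.
\item[(Z2)] We have $v_i\leq\min(a_i,b_i)$ and $\sum_in_i(a_i-v_i)=A^d$.
\item[(Z3)] Every isolated point of $W$ lies on some $Z_i$. Over each $z\in W_0$ there is exactly one point $t\in\bigsqcup_iT_i$, and for it $n_i=1$ and $\ord_tW=1$.
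\end{itemize}

For (Z1), let $\mathbf P\to C$ be the bundle of lines in $\cO(-A)\oplus\cO(-B)$, and let $\zeta$ be the dual of the tautological subbundle. Then $\zeta$ is nef, and $D\cdot\zeta^d=\|D\|$ (see \cite[3.1, 3.2]{Fu}). The columns of the matrix give $d$ sections of $\zeta$, whose common zero scheme maps isomorphically onto $Z$. Intersect the cycle $[\mathbf P]$ with these divisors one at a time, each time first discarding the components contained in the next divisor. As $D$ and $\zeta$ are nef, we obtain an effective $1$-cycle of $D$-degree at most $D\cdot\zeta^d$. At the generic point of $Z_i$, the variety $\mathbf P$ is regular and our sections form a regular sequence. So no component through this point is discarded, and $Z_i$ occurs with multiplicity $n_i$.

For (Z2), note that $a_i-v_i$ and $b_i-v_i$ are the degrees of the preimages in $T_i$ of $f^{-1}(\La)$ and $g^{-1}(\La)$. By (L2), the scheme $f^{-1}(\La)$ has length $A^d$. Near each of its points some $g_j$ with $j<d$ is invertible, $Z$ is a Cohen--Macaulay curve, and $f^{-1}(\La)$ is the divisor of $f_j$ on $Z$. Hence this length equals $\sum_in_i(a_i-v_i)$.

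The first part of (Z3) holds because $Z$ contains $W$ and has no isolated points. Let $z\in W_0$, and set $y:=f(z)$. Then $y\notin\La$, say $x_0(y)\neq0$. By (L3), the plane spanned by $y$ and $\La$ is transversal to $Y$ at $y$. So the functions $u_j:=x_j/x_0$, $1\leq j\leq d-1$, extend to \'etale coordinates $u_1,\dots,u_d$ on $Y$ at $y$. The $d$ functions $f^*u_j-g^*u_j$ define $W$ near $z$, so by (W1) they form a regular system of parameters of $\cO_{C,z}$. The first $d-1$ of them define $Z$, and (Z3) follows.

By (Z3) and (Z1), at most $\|L'\|$ isolated points of $W$ are zeros of $s'$. Therefore
\begin{equation}\label{Eq:N}
\#W_0\leq\cN\leq\#W_0+\|L'\|.
\end{equation}
Similarly, suppose that we are given integers $0\leq m_t\leq\ord_tW$ for $t\in\bigsqcup_iT_i$, with $m_t=1$ over $W_0$. By (W2), (Z1) and (Z3), the sum $M:=\sum_in_i\sum_{t\in T_i}m_t$ satisfies
\begin{equation}\label{Eq:M}
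\#W_0\leq M\leq\#W_0+\|L'\|,\quad\text{hence}\quad|\cN-M|\leq\|L'\|.
\end{equation}

{\bf Step 4. The non-ruled case.}
The space $\PP^{d-1}$ parametrizes the planes containing $\La$. So $T_i\to\PP^{d-1}$ gives a family of planes $\Pi_t$, corresponding to a rank three bundle of degree $-v_i$. Let $S_i\subset T_i\times Y$ be the family of curves $\Pi_t\cap Y$. It has no vertical components, since $\La\not\subset Y$, and its general fibre is integral. Thus $S_i$ is integral. The maps $f$ and $g$ give two sections of $S_i$, which satisfy the assumptions of Lemma \ref{L:hodge} by (L1) and (Z2).

Let $m_t$ be the local intersection number over $t$ of their lifts to $\wt S_i$. It is the length at $t$ of the coincidence scheme of the lifts, so $m_t\leq\ord_tW$. If $t$ lies over $W_0$, then $S_i$ is smooth at $(t,f(t))$ by (L3), so $m_t=\ord_tW=1$. Thus \eqref{Eq:M} applies.

Sum the inequalities of Lemma \ref{L:hodge} with weights $n_i$. By (Z2), the Cauchy--Schwarz inequality and (Z1), we get
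\[
\Big|\dt M-A^d-\sum_in_ib_i\Big|\leq(\dt-1)^2\sqrt{\|A\|\,\|B\|}.
\]
Since $0\leq\sum_in_ib_i\leq\|B\|$ and $L'+B=L+\dt B$, the theorem follows from \eqref{Eq:M}.

{\bf Step 5. The ruled case.}
As $\La\cap Y$ is finite, the lines $\ell_z$ with $z\in Z_i\sm W$ all pass through one point $o_i\in\La\cap Y$. They define a morphism from $T_i$ to the space $\PP^d$ of lines through $o_i$, of degree $w_i$, say. It is a linear projection of $g|_{T_i}$, and $T_i\to\PP^{d-1}$ is a linear projection of it. Hence $v_i\leq w_i\leq b_i$. In Pl\"ucker coordinates it is given by $f\wedge g$, so $\sum_{t\in T_i}\ord_tW=a_i+b_i-w_i$.

Take $m_t:=\ord_tW$. By (Z1) and (Z2), we have $A^d\leq M\leq A^d+\|B\|$. For $\dt=1$ the theorem now follows from \eqref{Eq:M}.

For $\dt>1$, we get $\cN\geq\deg f-\|L'\|$ from \eqref{Eq:M}. Moreover, $W_0=\emptyset$. Indeed, for $z\in W_0\cap Z_i$ the line through $g(z)$ and $o_i$ would be a limit of lines in $Y$, contrary to (L3). So $\cN\leq\|L'\|$ by \eqref{Eq:N}, which completes the proof.
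\end{proof}

\begin{Emp}\label{E:KT}
{\bf Log-concavity.} Let $D_1,D_2$ be nef and big line bundles on a projective variety of dimension $d$. By the inequalities of Khovanskii and Teissier, which hold in every characteristic, the positive numbers $e_j:=D_1^{d-j}\cdot D_2^j$ satisfy $e_j^2\geq e_{j-1}e_{j+1}$ (see \cite[1.6.A]{La}). In other words, the ratios $e_{j+1}/e_j$ do not increase.
\end{Emp}

\begin{Cor}\label{C:slope}
In the situation of \ref{E:setup}, set $\mu:=((L+\dt B)\cdot A^{d-1})/A^d$. If $\mu\leq1/2$, then
\[
|\cN-\deg f|\leq4\dt^2\sqrt\mu\,\deg f.
\]
In particular, $W^s\neq\emptyset$ if $\mu<1/(16\dt^4)$.
\end{Cor}

\begin{proof}
Set $D:=L+\dt B$. Since $D-B$ is nef, \ref{E:KT} gives
\[
\|B\|\leq\|D\|\leq\sum_{j=1}^dA^{d-j}\cdot D^j\leq A^d\sum_{j=1}^d\mu^j\leq2\mu A^d.
\]
Also $\|A\|\leq A^d+\|B\|\leq2A^d$. Now apply Theorem \ref{T:tech}.
\end{proof}

\section{Estimate for the graph of Frobenius}

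\begin{Not}\label{N:e}
In this section $X$ and $C$ are as in Theorem \ref{T:count}. Set $H_j:=c_j^*\cO(1)$ and $e_i:=H_1^{d-i}\cdot H_2^i$. Then $e_0=a\dt$, $e_d\geq\iota\dt$ and $E=\sum_i\binom die_i$. In particular, $\iota<E$. We also set
\[
u:=\sum_{i=0}^{d-1}e_iq^{-i},\qquad v:=\sum_{i=0}^{d-1}e_{i+1}q^{-i}.
\]
Comparing coefficients, we see that $u+v\leq E$, and that $v\leq E/2$ if $d\geq2$. By \ref{E:KT}, we have $e_du\leq e_{d-1}v$ and $e_0v\leq e_1u$.
\end{Not}

\begin{Lem}\label{L:explicit}
Let $W:=C\cap\Gm_q=W(\phi_q\circ c_1,c_2)$.

(a) If $c_2$ is separable, then $W$ is controlled by a section of the bundle $2d(e_dH_1+e_{d-1}H_2)+(\dt-1)H_2$.

(b) If $c_1$ and $c_2$ are separable, then $W$ is controlled by a section of the bundle $2d(e_1H_1+e_0H_2)+(\dt-1)H_2$.
\end{Lem}

\begin{proof}
Choose general linear forms $x_0,\dots,x_{d+1}$. They map $X$ finitely and birationally onto a hypersurface $Z(P)$ of degree $\dt$, with $P':=\p P/\p x_{d+1}\neq0$. The map $x=(x_0:\dots:x_d):X\to\PP^d$ is finite, and it is \'etale where $P'\neq0$. Let $y_j$ and $\rho$ be the forms on $X^{(q)}$ obtained from $x_j$ and $P'$ by twisting. On $W$ we identify $H_2$ with $qH_1$, so that $y_j=x_j^q$ and $\rho=(P')^q$.

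Suppose that $Q_1,\dots,Q_d$ are bihomogeneous forms in $x_0,\dots,x_d$ and $y_0,\dots,y_d$ which vanish on $C$, while $\sigma:=\det(\p Q_i/\p x_j)_{1\leq i,j\leq d}$ does not. We claim that $\sigma^2\rho$ controls $W$.

The map $x$ sends $W$ to the subscheme $W_1\subset\PP^d$ defined by the forms $G_i:=Q_i(x;x^q)$. Let $J_l$ be the minor of $(\p G_i/\p x_j)_{1\leq i\leq d,\,0\leq j\leq d}$ obtained by deleting the column $j=l$. Since $p$ divides $q$, the pullback of $J_0$ to $W$ is $\sigma|_W$. By Euler's identity, $x_lJ_0=\pm x_0J_l$ on $W_1$. Applying Lemma \ref{L:socle} in each chart $x_l\neq0$, we see that $J_0$ annihilates the maximal ideal at every point of $W_1$.

Let $z\in W$. If $\sigma(z)=0$, it follows that $\sigma^2=0$ in $\cO_{W,z}$. If $\sigma(z)\neq0$, then $x(z)$ is a reduced isolated point of $W_1$. So near $z$ the scheme $W\subset\Gm_q\cong X$ lies in a fibre of $x$. If $\rho(z)\neq0$, this fibre is reduced at $z$, and $\cO_{W,z}=k$. If $\rho(z)=0$, then $z$ corresponds to a multiple root of $P$, viewed as a polynomial in $x_{d+1}$. Hence $(P')^2=0$ in $\cO_{W,z}$, and so $\rho=0$ there. This proves the claim.

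By \ref{E:mult}, it remains to find such $Q_i$ of bidegree at most $(e_d,e_{d-1})$ in case (a), and at most $(e_1,e_0)$ in case (b).

(a) Let $Q_i(x_0,x_i;y)$ be the irreducible equation of the image of the rational map $((x_0:x_i),y):C\dashrightarrow\PP^1\times\PP^d$. On a model of $C$ where this map is regular, the class of a point of $\PP^1$ pulls back to $H_1$ minus an effective divisor. By the projection formula, the bidegree of $Q_i$ is therefore at most $(H_2^d,H_1\cdot H_2^{d-1})$. The matrix $(\p Q_i/\p x_j)$ is diagonal. Its diagonal entries are non-zero on $C$, because $y:C\to\PP^d$ is separable.

(b) Let $Q_i(x;y_0,y_i)$ be the irreducible equation of the image of $C$ in $\PP^d\times\PP^1$. As in (a), its bidegree is at most $(e_1,e_0)$, and $\p Q_i/\p y_i\neq0$ on $C$. In the affine coordinates $x_0=y_0=1$ we have $\sum_j(\p Q_i/\p x_j)\,dx_j=-(\p Q_i/\p y_i)\,dy_i$. As the $dy_i$ are linearly independent over $k(C)$, we get $\sigma\neq0$.
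\end{proof}

\begin{proof}[Proof of Theorem \ref{T:count}]
Set $X':=X^{(\iota)}$, so that $X^{(q)}=X'^{(q/\iota)}$. Let $C'\subset X'\times X^{(q)}$ be the image of $C$ under $\phi_\iota\times\Id$. The induced map $\nu:C\to C'$ is a finite homeomorphism, which identifies the sets $C\cap\Gm_q$ and $C'\cap\Gm_{q/\iota}$. The field $k(C')=k(C)^\iota\cdot k(X^{(q)})$ is the separable closure of $k(X^{(q)})$ in $k(C)$. Hence $c'_2$ is separable, and $\deg\nu=\iota$. Since $\nu^*H'_1=\iota H_1$ and $\nu^*H_2'=H_2$, we have $e'_d=e_d/\iota$ and $e'_{d-1}=e_{d-1}$. Also $h^\iota=\nu^*h'$ for a form $h'$ of bidegree $(m,\iota m)$.

As $q/\iota>1$, Lemma \ref{L:explicit}(a) applies to $C'$. Multiplying the resulting section by $h'$, we get a controlling section of a nef line bundle $L$ with
\[
\nu^*L=2d(e_dH_1+e_{d-1}H_2)+(\dt-1)H_2+\iota m(H_1+H_2),
\]
for which $\cN$ is admissible. Apply Theorem \ref{T:tech} to $f:=\phi_{q/\iota}\circ c'_1$ and $g:=c'_2$. Here $\nu^*A=qH_1$, $\nu^*B=H_2$ and $\iota\deg f=aq^d$. Multiplying by $\iota$ and computing intersection numbers on $C$, we get
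\begin{equation}\label{Eq:fine}
|\iota\cN-aq^d|\leq\frac{(\dt-1)^2}{\dt}\sqrt{uv}\;q^{d-1/2}+Rq^{d-1},
\end{equation}
where $R:=2d(e_du+e_{d-1}v)+(2\dt-1)v+\iota m(u+v)$.

By \ref{N:e}, we have $\sqrt{uv}\leq E/2$ and $R<(4de_{d-1}+2\dt)v+\iota mE$. If $d=1$, then $(4de_{d-1}+2\dt)v\leq6e_0e_1\leq2E^2$. If $d\geq2$, then $(4de_{d-1}+2\dt)v\leq4E\cdot E/2$. In both cases
\begin{equation}\label{Eq:R}
R<(2E+\iota m)E,
\end{equation}
and the theorem follows.
\end{proof}

\begin{Emp}
{\bf Remark.} If $c_1$ and $c_2$ are separable, we may use Lemma \ref{L:explicit}(b) instead. Since $e_0v\leq e_1u$ and $de_1\leq E$, we then get \eqref{Eq:fine} with $\iota=1$ and
\begin{equation}\label{Eq:Rsep}
R=2d(e_1u+e_0v)+(2\dt-1)v+m(u+v)<(4u+2\dt+m)E.
\end{equation}
\end{Emp}

\section{Examples}

In this section $r>1$ and $t\geq1$ are powers of $p$.

\begin{Emp}\label{E:ex1}
{\bf The term $mE^2$.} Let $X=\PP^1$ and $q=r^2t$. Let $C$ be the curve $y=x^r$, which has degree $r+1$. On $C\cap\Gm_q$ we have $x^r=x^{r^2t}$, hence $x=x^{rt}=y^t$. So the form of bidegree $(1,t)$ given by $y^t-x$ vanishes at all points of $C\cap\Gm_q$, including $(\infty,\infty)$. It does not vanish on $C$.
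\end{Emp}

\begin{Emp}\label{E:ex2}
{\bf The term $\dt^3E$.} Let $r$ be an odd power of $p$, let $t$ be a power of $p^4$, and set $q:=r^4t$.

(a) We recall the well-known fact that every solution of $y^r+y=x^{r+1}$ in $\FF_{r^4}$ lies in $\FF_{r^2}$. Indeed, write $\bar x:=x^{r^2}$. Subtracting the equation from its $r$-th power gives $\bar y-y=x^r(\bar x-x)$. Adding this to its conjugate gives $(\bar x-x)^{r+1}=0$. Thus $\bar x=x$ and $\bar y=y$.

(b) For odd $p$, set $\gamma(w):=\epsilon w^2$, where $\epsilon\in\FF_{p^4}$ is a non-square. For $p=2$, set $\gamma(w):=w^2+w+\epsilon$, where $\epsilon\in\FF_{16}$ has absolute trace $1$. These properties of $\epsilon$ persist in the odd degree extension $\FF_{r^4}$. In $\FF_{r^4}$, all elements of $\FF_{r^2}$ are squares, and for $p=2$ they have absolute trace $0$. Hence $\gamma(w)\notin\FF_{r^2}$ for all non-zero $w\in\FF_{r^4}$.

(c) Let $X\subset\PP^2$ be the closure of the curve $x^{r+1}=\gamma(w)^r+\gamma(w)$. The right hand side has a simple root, so $X$ is integral by Eisenstein's criterion. It has degree $2r$ and is defined over $\FF_{p^4}\subset\FF_q$. Its only point at infinity lies on the line $w=0$. By (a) and (b), so does all of $X(\FF_{r^4})$.

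Let $C\subset X\times X$ be the graph of $\phi_t$. Its degree is $2r(t+1)\leq4rt$, and $c_1$ identifies the set $C\cap\Gm_q$ with $X(\FF_{r^4})$. So the linear form $w$ vanishes at all points of $C\cap\Gm_q$, but not on $C$.
\end{Emp}

\begin{Emp}
{\bf The separable case.} Let $X=\PP^1$ and $q=rt$, and let $C$ be the curve $y=x^r+x$. The form of bidegree $(t,t)$ given by $y^t-x^t-y$ equals $x^q-y$ on the affine part of $C$, and vanishes at $(\infty,\infty)$. So for fixed $\dt$ the order of growth $mE$ in Theorem \ref{T:main}(b) is optimal. We do not claim that the dependence on $\dt$ in (b) is optimal.
\end{Emp}

\begin{Emp}\label{E:hyp}
{\bf The assumptions of Theorem \ref{T:iter}.} Let the ring $\FF_p[\tau]$ act on $k$ by $\tau x=x^p$, and let $n$ be any power of $p$.

(a) The map $\psi=1+\tau$ on $\mathbb A^1$ has large topological degree. But $\psi^n=1+\tau^n$, so its graph misses the diagonal of $\mathbb A^1\sm\{0\}$.

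(b) Consider the dominant self-maps of $\mathbb A^2$ given by
\[
\psi:=\tau\begin{pmatrix}0&1\\-1&3\tau-\tau^3\end{pmatrix},\qquad
\omega:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $d\psi=0$. As $\omega$ conjugates $\psi/\tau$ to its inverse, we have $(\omega\psi^n)^2=\tau^{2n}$. Set $w:=\tau^2-1$. By the Cayley--Hamilton theorem, the matrix $\beta:=(\psi-1)/w$ over $\FF_p(\tau)$ satisfies $\beta^2+(\tau^2-2)\beta+1=0$. Hence $w\beta^n$ has entries in $\FF_p[\tau]$.

Assume that $\psi^nx=\omega x$. Then $w^nx=(\tau^{2n}-1)x=0$, so
\[
w(\omega x-x)=w(\psi^n-1)x=(w\beta^n)w^nx=0.
\]
This means that $x_1-x_2\in\FF_{p^2}$. Thus the graph of $\psi^n$ misses a fixed dense open subset of the graph of $\omega$ for infinitely many $n$.
\end{Emp}

\section{Proof of the main theorems}

All the assertions are trivial for a variety of dimension zero, so we assume that $d:=\dim X\geq1$.

\begin{Emp}\label{E:cut}
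{\bf Reduction to equal dimensions.} Let $C$ be a closed subvariety of a product of two projective varieties of dimension $d$, dominating both, and let $C^0\subset C$ be dense and open. Assume that $\dim C>d$. By Bertini's theorem, a general hyperplane section of $C$ in the Segre embedding is a variety of the same degree, and it meets $C^0$. It still dominates both factors, since all fibres of $c_1$ and $c_2$ have positive dimension.

Separability of $c_1$ and $c_2$ is preserved as well. Indeed, at a general point $z\in C$ both differentials are surjective, and a general hyperplane through $z$ contains neither of their kernels. This is an open condition on the irreducible variety of pairs consisting of a point and a hyperplane through it. So it holds at some point of a general hyperplane section.

Repeating this, we can always arrange that $\dim C=d$.
\end{Emp}

\begin{proof}[Proof of Theorem \ref{T:main}]
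(a), (b) By \ref{E:cut}, we may assume that $\dim C=d$. In both cases $q\geq E>\iota$, so \eqref{Eq:fine} applies. We have $v\leq E$ and $u\leq e_0+E/q\leq a(\dt+1)$. Hence
\[
\frac{(\dt-1)^2}{\dt}\sqrt{uvq}\leq\sqrt{aq\,(\dt-1)^3E}\leq\tfrac12\big(aq+(\dt-1)^3E\big).
\]
Therefore $\cN>0$ as soon as $aq>(\dt-1)^3E+2R$.

By \eqref{Eq:R}, we have $2R<(2m+4)E^2$, which gives (a). In case (b), we have $2R<a(12\dt+8+2m)E$ by \eqref{Eq:Rsep}, and $(\dt-1)^3+12\dt+8\leq(\dt+2)^3$.

(c) A form of bidegree at most $(m,m)$ can be brought to bidegree $(m,m)$ by multiplying it by general linear forms. In \ref{E:ex1}, take the largest $r\leq E/2$ and the largest $t\leq m$. This gives an example with $q\geq mE^2/(4p^3)$. If $\dt<4p$, the same example satisfies $q\geq\dt^3E/(128p^5)$, since $E\geq2p$.

If $\dt\geq4p$, take in \ref{E:ex2} the largest $r$ with $4r\leq\dt$, and then the largest $t$ with $4rt\leq E$. This gives an example with $q=r^3\cdot rt\geq\dt^3E/(256p^{10})$.

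In all cases one of the examples has $q\geq\max(\dt^3E,mE^2)/(256p^{10})$, which implies (c).
\end{proof}

\begin{Lem}\label{L:etale}
Let $X$ be a projective variety, let $V\subset X$ be open, and let $\psi:V\to X$ be dominant with $d\psi=0$. Let $c^0:C^0\to X\times X$ be a dominant correspondence.

Then there exist $j\geq0$, an affine variety $C'$ and a dominant correspondence $c':C'\to X\times X$ with $c'_2$ \'etale, such that every point of $c'(C')$ has the form $(\psi^j(c^0_1(z)),c^0_2(z))$ with $z\in C^0$ and $c_1^0(z)\in V_j$.
\end{Lem}

\begin{proof}
The image of $c^0$ contains a dense open subset of its closure. So by \ref{E:cut}, we may assume that $C^0$ is a locally closed subvariety of $X\times X$ of dimension $d$. Let $K_s$ be the separable closure of $(c^0_2)^*k(X)$ in $K:=k(C^0)$, and choose $j$ with $K^{p^j}\subset K_s$. Since $d\psi=0$, we have $\psi^*k(X)\subset k(X)^p$. Hence $(\psi^j\circ c^0_1)^*k(X)\subset K_s$, and the rational map $(\psi^j\circ c_1^0,c_2^0)$ factors through any model of $K_s$. A sufficiently small affine model $C'$ has all the required properties.
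\end{proof}

\begin{Emp}\label{E:comp}
{\bf Compactification.} Let $X\subset\PP^N$ have degree $\dt$, and let $c'$ be as in Lemma \ref{L:etale}. Choose a projective variety $C$, containing $C'$ as an open subset, to which $c'$ extends as a morphism $(c_1,c_2)$. Set $H_i:=c_i^*\cO(1)$.

As $\fd(c_2)\neq0$, some ample line bundle $L_0$ has a non-zero section $\sigma$ which locally belongs to $\fd(c_2)$ and vanishes on $C\sm C'$. As $H_1$ is big, there exists $\kappa>0$ such that $\kappa H_1-2L_0-\dt H_2$ is effective.
\end{Emp}

\begin{proof}[Proof of Theorem \ref{T:partial}]
We may assume that each $X_i^0$ is reduced and affine. Choose projective compactifications $X_i$ over $\FF_q$, and give $X:=\prod_iX_i$ the Segre embedding. Apply Lemma \ref{L:etale} with $\psi=\phi_q$. After shifting all $n_i$ by $j$, it suffices to find a solution in $C'$.

In the notation of \ref{E:comp}, set $f:=(\phi_q^{n_1}\times\dots\times\phi_q^{n_r})\circ c_1$ and $g:=c_2$, where $n:=\min_in_i\geq1$. Then $df=0$, so by Corollary \ref{C:control} the section $s:=\sigma^2$ of $L:=2L_0$ controls $W(f,g)$. Since $A-q^nH_1$ is nef, we have
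\[
(L+\dt B)\cdot A^{d-1}\leq\kappa\,H_1\cdot A^{d-1}\leq\kappa q^{-n}A^d.
\]
By Corollary \ref{C:slope}, the set $W^s\subset C'$ is non-empty once $q^n>16\dt^4\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iter}]
Shrinking $V$, we may assume that it is smooth. By Lemma \ref{L:etale}, it suffices to treat $c'$. We use the notation of \ref{E:comp}. The new difficulty is that $\psi^n\circ c_1$ is regular only on a model of $C$ which depends on $n$.

{\bf Step 1. A tower of models.} Set $X_i:=X^{(p^{-i})}$. Since $V$ is smooth and $d\psi=0$, we can write $\psi=\phi_p\circ\chi$ for a morphism $\chi:V\to X_1$. Let $G\subset X\times X_1$ be the closure of the graph of $\chi$. The projection $\operatorname{pr}_1:G\to X$ is an isomorphism over $V$. So for some $l>0$ the bundle $\cO_G(l,l)$ has a non-zero section $\tau$ which locally belongs to $\fd(\operatorname{pr}_1)$ and vanishes outside $\operatorname{pr}_1^{-1}(V)$. Let $\chi_i$, $G_i\subset X_i\times X_{i+1}$ and $\tau_i$ be the twists of $\chi$, $G$ and $\tau$ by $p^{-i}$. Then $\phi_{p^{i+1}}\circ\chi_i=\psi\circ\phi_{p^i}$.

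Set $C_0:=C$ and $u_0:=c_1$. Given a surjection $u_i:C_i\to X_i$, let $C_{i+1}$ be the reduced irreducible component of $C_i\times_{X_i}G_i$ which is birational to $C_i$, and let $u_{i+1}:C_{i+1}\to X_{i+1}$ be the projection. Then $\phi_{p^i}\circ u_i=\psi^i\circ c_1$ as rational maps.

{\bf Step 2. A controlling section.} Fix $n\geq1$, and pull everything back to $C_n$. Set $f:=\phi_{p^n}\circ u_n$ and $g:=c_2$, so that $df=0$. The sheaf $\Omega_{C_{i+1}/C_i}$ is a quotient of the pullback of $\Omega_{G_i/X_i}$. By the properties of Fitting ideals recalled in Section 1, the product $\sigma\tau_0\cdots\tau_{n-1}$ locally belongs to $\fd(g)$. By Corollary \ref{C:control}, its square $s$ controls $W=W(f,g)$. It is a section of the nef line bundle
\[
L:=2L_0+2l\sum_{i=0}^{n-1}(U_i+U_{i+1}),\quad\text{where }U_i:=u_i^*\cO(1).
\]
By the choice of $\sigma$ and $\tau$, every point of $W^s$ lies over a point $z\in C'$ with $c_1(z)\in V_n$ and $\psi^n(c_1(z))=c_2(z)$. So it suffices to show that the number $\mu$ of Corollary \ref{C:slope} tends to zero as $n\to\infty$.

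{\bf Step 3. The estimate.} Set $a:=\deg c_1$ and $b:=\deg\psi$, so that $A^d=a\dt b^n$. As $\psi$ has large topological degree, there exist $K>0$ and $\theta\in[1/p,1)$ such that $\deg_{d-1}(\psi^i)\leq K(\theta b)^i$ for all $i\geq0$. The morphism $(\phi_{p^i}\circ u_i,f)$ maps $C_n$ onto the closure of the graph of $\psi^{n-i}$, with degree $ab^i$. Hence
\[
U_i\cdot A^{d-1}=p^{-i}ab^i\deg_{d-1}(\psi^{n-i})\leq Kp^{-i}\theta^{n-i}A^d\leq K\theta^nA^d.
\]
Since $U_0=H_1$, we conclude that $\mu\leq(\kappa+4ln)K\theta^n$, which tends to zero.
\end{proof}

\end{document}
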